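# A short proof of Menzin's conjecture for convex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the front wheel of a bicycle of length $\ell$ goes around a convex region of area greater than $\pi\ell^2$, then the bicycle monodromy is hyperbolic. We give a direct proof of this theorem of Levi and Tabachnikov. It needs no deformation argument, no analysis of rear tracks and no Wirtinger inequality: the estimate comes from supporting lines and $h+1/h\ge2$. The proof covers all convex curves and settles the borderline case. In an independent section we show that convexity cannot be dropped, so Menzin's conjecture is false for general simple closed curves.

## 1. Introduction

A bicycle, or hatchet planimeter, is a segment of length $\ell$ moving in the plane so that the velocity of its rear end is parallel to the segment. Let the front end go once around a closed curve. The *monodromy* $M:S^1\to S^1$ sends the initial direction of the segment to its final direction. It is a Möbius transformation [F]. It is called *hyperbolic* if it has two fixed points, one attracting and one repelling. Changing the starting point conjugates $M$ and reversing the direction inverts it, so neither affects hyperbolicity.

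In 1906 Menzin [M] conjectured, in today's language, that $M$ is hyperbolic for every simple closed curve enclosing area greater than $\pi\ell^2$. We prove the convex case in the following form.

**Theorem 1.** *Let the front track be the boundary of a compact convex set $K$ of area $A\ge\pi\ell^2$. Then the monodromy is hyperbolic, unless $K$ is a disc of radius $\ell$. In particular, it is hyperbolic whenever $A>\pi\ell^2$.*

### Previous results

Foote [F] proved the conjecture for parallelograms. Levi and Tabachnikov [LT] proved it for convex curves. Their proof is presented again by Foote, Levi and Tabachnikov [FLT], and was adapted to the sphere and the hyperbolic plane in [HPZ]. I know of no other proof. The non-convex case is listed as open in [BHT].

The known proof has the following steps.

1. Show that a very short bicycle has hyperbolic monodromy, and lengthen it until the monodromy first becomes parabolic.
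2. Follow a closed rear track, which develops cusps, through this deformation. Show that it keeps total rotation $2\pi$ and acquires no inflection points.
3. Compute the derivative of $M$ at a fixed point, and deduce that the parabolic rear track has signed length zero.
4. Apply Wirtinger's inequality to the support function of this track, to show that its signed area is nonpositive.
5. Relate the areas of the front and rear tracks.

### What is new

The proof in Section 2 uses none of these steps. If $M$ is not hyperbolic, the linear form of the bicycle equation has a periodic solution inside or on the light cone. The new observation is that the planar projection of this solution is automatically an ordinary convex curve, because its velocity is a positive multiple of the front wheel's. Comparing the two convex curves gives $A\le\pi\ell^2$.

Elliptic, parabolic and identity monodromies are treated together, and $\ell$ stays fixed. Corners and straight sides need no approximation, and the case $A=\pi\ell^2$ comes for free.

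Two ingredients are borrowed, and both are proved below. The linear system appears in [LT, §3]. The comparison in Step 3 is the device in E. Schmidt's proof of the isoperimetric inequality ([S]; see [dC, §1-7]), with his circle replaced by a convex set. The resulting inequality (4) is classical in the theory of mixed areas.

Section 3, which is not needed for Theorem 1, answers the non-convex question.

**Theorem 2.** *There is a smooth simple closed curve enclosing area greater than $\pi\ell^2$ whose monodromy has no fixed point.*

### Conventions

By scaling, $\ell=1$. We write $p\times q=p_1q_2-p_2q_1$. Curves are Lipschitz, and statements about derivatives hold almost everywhere. We use Green's formulas for area and the textbook description of convex curves: a closed curve goes once counterclockwise around a convex body if and only if its direction turns monotonically through a total angle $2\pi$, by less than $\pi$ at each corner.

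## 2. Proof of Theorem 1

Let $z(t)=(x(t),y(t))$ traverse $\partial K$ counterclockwise at unit speed. Assume that $M$ is not hyperbolic. We show that $A\le\pi$, with equality only for a unit disc.

### Step 1. A second convex curve

Let $u$ be the unit vector from the rear wheel to the front wheel. Since $(z-u)'$ is parallel to $u$ and $u'\perp u$, the equation of motion is
$$
u'=z'-(u\cdot z')\,u. \tag{1}
$$
Consider the linear system
$$
w'=h\,z',\qquad h'=w\cdot z',\qquad (w,h)\in\mathbb R^2\times\mathbb R. \tag{2}
$$
It conserves $Q=h^2-|w|^2$, so its period map $P$ lies in the identity component of the Lorentz group of $Q$. On the cone $h=|w|>0$, the unit vector $u=w/h$ satisfies (1). Thus $M$ is the action of $P$ on the rays of this cone.

Like a rotation of three-space, $P$ fixes some vector $v\ne0$. Indeed, $P^{-1}$ is conjugate to $P^{\mathsf T}$ and $\det P=1$, so
$$
\det(P-I)=\det(I-P^{-1})=-\det(P-I).
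$$
Suppose $Q(v)<0$. Then $P$ acts on the Lorentzian plane $v^\perp$ by multiplying its two null directions by $e^{\tau}$ and $e^{-\tau}$. If $\tau\neq0$, these directions are an attracting and a repelling fixed point of $M$, which we have excluded. So $\tau=0$ and $P=I$.

In every case, therefore, $P$ fixes a nonzero vector with $Q=c\ge0$. This gives a periodic solution of (2). The solution never vanishes and $h^2\ge|w|^2$, so $h$ never vanishes. After a change of sign if necessary,
$$
h=\sqrt{c+|w|^2}>0. \tag{3}
$$

Since $w'=hz'$, the closed curves $w$ and $z$ have the same direction at every moment. Hence $w=(\xi,\eta)$ goes once counterclockwise around a convex body $W$. For any choice of axes we may write
$$
W=\{(\xi,\eta):\ a\le\xi\le b,\ \ f(\xi)\le\eta\le g(\xi)\}.
$$

### Step 2. The origin is interior to $W$

If not, rotate the axes so that $W$ lies in the half-plane $\eta\ge0$. Then $0\le f<g$ on $(a,b)$. Since the front track is closed, (2) and (3) give
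$$
0=\oint dx=\oint\frac{d\xi}{h}
=\int_a^b\left(\frac1{\sqrt{c+\xi^2+f(\xi)^2}}-\frac1{\sqrt{c+\xi^2+g(\xi)^2}}\right)d\xi>0,
$$
a contradiction. Consequently
$$
w\times z'=\frac{w\times w'}{h}>0,\qquad \oint\frac{w\times dw}{|w|^2}=\oint d\arg w=2\pi .
$$

### Step 3. Comparing areas

The system (2) is linear and is unchanged by translations of $z$. Multiply $(w,h)$ by a positive constant so that $W$ has the same horizontal width as $K$. Then translate $K$ so that both sets project onto the same interval $[a,b]$. Let $B$ be the area of $W$.

Split $\partial K$ into a lower and an upper arc at a leftmost and a rightmost point. Put $m(t)=f(x(t))$ on the lower arc and $m(t)=g(x(t))$ on the upper arc. The point $p=(x,m)$ belongs to $W$, and $W$ lies to the left of its supporting line through $w$ with direction $z'$. Hence $w\times z'\ge p\times z'$. Integrating,
$$
\oint w\times dz\ \ge\ \oint x\,dy-\oint m\,dx\ =\ A+\int_a^b(g-f)\,dx\ =\ A+B. \tag{4}
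$$

Now use, in turn, $1\le\frac12(h+1/h)$ together with $w\times z'>0$, then $dw=h\,dz$, and finally $h\ge|w|$:
$$
\begin{aligned}
A+B\ &\le\ \frac12\oint\Bigl(h+\frac1h\Bigr)\,w\times dz\\
&=\ \frac12\oint w\times dw+\frac12\oint\frac{w\times dw}{h^2}\\
&\le\ B+\frac12\oint\frac{w\times dw}{|w|^2}\ =\ B+\pi .
\end{aligned}
$$
Thus $A\le\pi$.

If $A=\pi$, equality holds throughout, which forces $h=1$ and $|w|=h$. Then $z'=w'$ and $|w|=1$, so $K$ is a unit disc. $\blacksquare$

## 3. Convexity cannot be dropped: proof of Theorem 2

We shrink the unit disc slightly and join it to a tiny disc by a thin hooked corridor. The hook is chosen so that area added at its tip affects the bicycle less than area removed from the large disc.

With $u=(\cos\theta,\sin\theta)$, equation (1) becomes
$$
\theta'=y'\cos\theta-x'\sin\theta. \tag{5}
$$
For a front path $\gamma$, let $T_\gamma:\mathbb R\to\mathbb R$ send the initial value of $\theta$ to its final value. This is a smooth diffeomorphism commuting with translation by $2\pi$, and the reversed path gives its inverse. Linearizing (5) gives the formula used in [LT, §3]:
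$$
T_\gamma'(\theta)=e^{-S},\qquad S=\int_\gamma u\cdot dz. \tag{6}
$$
Here $S$ is the signed distance rolled by the rear wheel.

### The large circle

Let $C_r$ be the circle $z(t)=(1-r+r\cos t,\ r\sin t)$, $0\le t\le2\pi$, which is based at $(1,0)$. By (5), the angle $\beta=\theta-t$ satisfies
$$
\beta'=r\cos\beta-1.
$$
Let $\Phi(r,\theta)=T_{C_r}(\theta)-2\pi$ be the time-$2\pi$ map of this equation. For $r=1$, the multiples of $2\pi$ are equilibria, and every other solution strictly decreases between two consecutive equilibria. So the periodic function $D_0(\theta)=\Phi(1,\theta)-\theta$ satisfies
$$
-2\pi<D_0\le0,\qquad D_0(\theta)=0\iff\theta\in2\pi\mathbb Z. \tag{7}
$$
Along the solution $r=1$, $\beta\equiv0$ we have $(\partial_r\beta)'=1$. Hence $\partial_r\Phi(1,0)=2\pi$.

### A small circle

For a counterclockwise circle $\sigma$ of area $\varepsilon$, we have Prytz's planimeter formula
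$$
T_\sigma(\theta)=\theta+\varepsilon+O(\varepsilon^{3/2}), \tag{8}
$$
uniformly in $\theta$. To check it, choose coordinates in which initially $z=0$ and $\theta=0$. The circle has length $O(\sqrt\varepsilon)$, so (5) gives first $\theta=O(\sqrt\varepsilon)$ and then $\theta=y+O(\varepsilon)$. Thus $d\theta=dy-y\,dx+O(\varepsilon)|dz|$, which integrates to (8).

### The hook

Start with the rear wheel at $(0,0)$ and the front wheel at $(1,0)$, so that $\theta=0$. Perform the five moves below. Each is either a straight move along the frame or a pivot about the stationary rear wheel, so each obeys the bicycle constraint. The table gives the exact positions after each move.

| | Move | Rear wheel | Front wheel |
|---|---|---|---|
| 1 | roll forward by $0.8$ | $(0.8,\ 0)$ | $(1.8,\ 0)$ |
| 2 | pivot counterclockwise to $u=(0,1)$ | $(0.8,\ 0)$ | $(0.8,\ 1)$ |
| 3 | roll backward by $0.15$ | $(0.8,\ -0.15)$ | $(0.8,\ 0.85)$ |
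| 4 | pivot clockwise to $u=(0.8,\ 0.6)$ | $(0.8,\ -0.15)$ | $(1.6,\ 0.45)$ |
| 5 | roll backward by $0.7$ | $(0.24,\ -0.57)$ | $(1.04,\ 0.03)$ |

Let $H$ be the path of the front wheel.

*The arc $H$ is simple.* Pieces 2, 4, 5 and 1 are graphs over subintervals of $[0.8,1.8]$, lying from top to bottom in that order. Indeed, piece 4 is part of piece 2 shifted down by $0.15$, and piece 5 lies on a radius of the circle of piece 4, above the $x$-axis. These graphs meet only at the common endpoints of consecutive pieces. Piece 3 is the vertical segment joining the left ends of pieces 2 and 4.

*The arc $H$ meets the closed unit disc only at $(1,0)$.* On pieces 1 and 5 we have $x>1$, except at that point. On pieces 2, 3 and 4 we have $z=(0.8,-s)+u$, where $0\le s\le0.15$ and $u$ lies in the first quadrant. Therefore $|z|^2\ge1+0.64-0.3>1$.

The rear wheel rolls a signed distance $0.8-0.15-0.7=-1/20$. By (6), the map $G=T_H$ satisfies
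$$
G'(0)=e^{1/20}. \tag{9}
$$

### Assembling the curve

Fix $q$ with $e^{-1/20}<q<1$. For small $\varepsilon>0$, define $r<1$ by $\pi r^2=\pi-q\varepsilon$, so that
$$
r=1-\frac{q\varepsilon}{2\pi}+O(\varepsilon^2).
$$
Let $\sigma$ be the counterclockwise circle of area $\varepsilon$ based at the tip of $H$, with its centre on the continuation of piece 5. For small $\varepsilon$, the closed discs bounded by $C_r$ and $\sigma$ are disjoint, and $H$ meets them only at its endpoints.

Let $\Gamma_\varepsilon$ be the loop that follows $C_r$, then $H$, then $\sigma$, then $H$ backward. It encloses area
$$
\pi r^2+\varepsilon=\pi+(1-q)\varepsilon>\pi,
$$
and $T_{\Gamma_\varepsilon}=G^{-1}\circ T_\sigma\circ G\circ T_{C_r}$. By (8) and Taylor's formula, uniformly in $\theta$,
$$
D_\varepsilon(\theta):=T_{\Gamma_\varepsilon}(\theta)-\theta-2\pi
=D_0(\theta)+\varepsilon E(\theta)+O(\varepsilon^{3/2}),
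$$
where
$$
E(\theta)=\frac1{G'(\Phi(1,\theta))}-\frac q{2\pi}\,\partial_r\Phi(1,\theta).
$$

The function $E$ is continuous and periodic, and $E(0)=e^{-1/20}-q<0$ by (9). So $E$ is bounded above by a negative constant on a periodic open neighbourhood of $2\pi\mathbb Z$. By (7), $D_0$ is nonpositive on this neighbourhood and bounded above by a negative constant outside it. Also $\min D_0>-2\pi$. Hence, for all sufficiently small $\varepsilon>0$,
$$
-2\pi<D_\varepsilon(\theta)<0\qquad\text{for every }\theta. \tag{10}
$$
Thus the monodromy of $\Gamma_\varepsilon$ has no fixed point. Fix such an $\varepsilon$.

Finally, thicken $H$ to a corridor of width $\delta$ joining the two discs, and round the corners. The boundary of the resulting region is a smooth simple closed curve $\gamma_\delta$. The arc $H$ consists of finitely many segments and circular arcs, which meet each other and the two circles at right angles. So $\gamma_\delta$ can be parametrized to converge uniformly to $\Gamma_\varepsilon$ as $\delta\to0$, with velocities converging in $L^1$.

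The enclosed areas then converge. Gronwall's inequality applied to (5) gives
$$
\sup_\theta\bigl|T_{\gamma_\delta}(\theta)-T_{\Gamma_\varepsilon}(\theta)\bigr|
\le e^{\operatorname{length}(\Gamma_\varepsilon)}\,\|\gamma_\delta'-\Gamma_\varepsilon'\|_{L^1}\longrightarrow0.
$$
For small $\delta$, the curve $\gamma_\delta$ therefore encloses area greater than $\pi$ and still satisfies the strict inequalities (10). Its monodromy has no fixed point. $\blacksquare$
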